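\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\PCOND}{\mathsf{PCOND}}

\title{Tight bounds for testing equivalence\\ using pair-conditional samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of testing whether two unknown distributions over $[N]$ are equal or $\eps$-far, when each can be sampled either unconditionally or conditioned on a two-element set. In this $\PCOND$ model, Canonne, Ron and Servedio gave a tester with $\tilde O(\log^6N/\eps^{21})$ queries. We show that for every $\eps\le 1/10$ the query complexity is $(\log N)^{2/3}/\eps^{4/3}+\sqrt{\log N}/\eps^2$, up to a $\poly(\log\log N)$ factor.

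Outside two narrow ranges of $\eps$ we determine the complexity up to a constant factor. For constant $\eps$ it is $\Theta\big((\log N)^{2/3}(\log\log N)^{1/3}/(\log\log\log N)^{2/3}\big)$. We also show that if one of the distributions is known, the complexity is $\Theta\big(\sqrt{\log N/\log\log N}/\eps^2\big)$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background: Equivalence testing}

An equivalence tester has access to unknown distributions $D_1,D_2$ over $[N]$. With probability at least $2/3$, it must accept if $D_1=D_2$ and reject if $\dtv(D_1,D_2)\ge\eps$. With ordinary samples this takes $\Theta(N^{2/3}/\eps^{4/3}+\sqrt N/\eps^2)$ draws \cite{BFRSW,Val,CDVV}.

Canonne, Ron and Servedio \cite{CRS} and Chakraborty et al.\ \cite{CFGM} allowed the tester to condition each draw on a set of its choice. For arbitrary sets, the dependence of equivalence testing on $N$ is now known to be $\tilde\Theta(\log\log N)$ \cite{FJOPS,ACK,CCK,AFL}. If the sets must be chosen in advance, the complexity is $\tilde\Theta(\log N/\eps^2)$ \cite{Kam}. These algorithms condition on large random sets.

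\subsection{The pair-conditional model}

We consider the much weaker oracle of \cite{CRS} that can only compare two points.

\begin{defn}
A $\PCOND_D$ oracle answers two kinds of queries, independently each time. Given $[N]$, it returns a draw from $D$. Given a pair $\{x,y\}$, it returns $x$ with probability $D(x)/(D(x)+D(y))$, and $y$ otherwise.
\end{defn}

Let $\EQ(N,\eps)$ be the query complexity of equivalence testing with $\PCOND_{D_1}$ and $\PCOND_{D_2}$ oracles. To our knowledge, the best upper bound is still the $\tilde O(\log^6N/\eps^{21})$ of \cite{CRS}. The best lower bound comes from the easier problem in which $D_1$ is known. For that problem Narayanan \cite{Nar}, improving on \cite{CRS}, proved the bounds $\Omega\big(\sqrt{\log N/\log(\eps^{-1}\log N)}/\eps^2\big)$ and $\tilde O(\sqrt{\log N}/\eps^2)$.

\subsection{Our results}

Throughout, $N$ is sufficiently large and $0<\eps\le1/10$.

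\begin{thm}\label{thm:all}
There is an absolute constant $C$ such that $\EQ(N,\eps)$ is within a factor $(\log\log N)^C$ of
\[
\frac{(\log N)^{2/3}}{\eps^{4/3}}+\frac{\sqrt{\log N}}{\eps^2}.
\]
\end{thm}

Thus pair queries effectively shrink the domain from $N$ points to $\log N$ points. The remaining factor cannot simply be dropped, and our second theorem identifies it.

\begin{thm}\label{thm:exact}
Fix $c\in(0,1/4]$.
\begin{enumerate}
\item[(i)] If $\eps\ge(\ln\ln N)(\ln N)^{-1/4}$, then
$\displaystyle \EQ(N,\eps)=\Theta\!\left(\frac{(\log N)^{2/3}(\log\log N)^{1/3}}{(\log\log\log N)^{2/3}\,\eps^{4/3}}\right)$.
\item[(ii)] If $N^{-1/2+c}\le\eps\le(\ln N)^{-1/4-c}$, then $\EQ(N,\eps)=\Theta_c\big(\sqrt{\log N}/\eps^2\big)$.
\item[(iii)] If $\eps\le N^{-1/2}$, then $\EQ(N,\eps)=\Theta\big(\sqrt{\log N/\log\log N}/\eps^2\big)$.
\end{enumerate}
\end{thm}

In the two transition ranges, $\eps=(\log N)^{-1/4\pm o(1)}$ and $\eps=N^{-1/2+o(1)}$, we do not obtain bounds that match up to a constant. Our tools also remove the remaining gap in \cite{Nar}.

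\begin{thm}\label{thm:known}
Testing equivalence to a known distribution $D^*$ over $[N]$ has worst-case $\PCOND$ query complexity $\Theta\big(\sqrt{\log N/\log\log N}/\eps^2\big)$.
\end{thm}

\subsubsection{A high-level discussion of the proofs}

Write $L=\ln N$ and $\lambda=\ln L$. Divide the domain into \emph{windows} of points with similar $D_1$-weight. If $D_1$ and $D_2$ are far, then either the windows have different masses, or the ratio $D_1/D_2$ varies inside windows. The second case is cheap to detect. The first is an ordinary equivalence problem on the windows, except that we never see which window a sample belongs to. We can only find samples that share a window, by sorting them at a cost of about $\lambda$ queries each.

Within that budget we can confirm that two weights agree up to a factor $\lambda^{\Omega(1)}$, so we can work with $k=\Theta(L/\log\lambda)$ windows. Drawing a sample is cheaper than sorting it, so we discard all samples outside a few weight ranges of total mass about $1/\lambda$. This leaves about $k/\lambda$ windows, and the cost is $\lambda(k/\lambda)^{2/3}/\eps^{4/3}$, as in (i).

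For smaller $\eps$ we can afford to map out the weights first and merge the windows into $k=\Theta(L/\lambda)$ wider ones. The cost is then $\lambda\sqrt{k/\lambda}/\eps^2$, as in (ii). For very small $\eps$ the same points recur and each needs sorting only once, which gives (iii).

The lower bounds show that each of these costs is necessary. The main step is to simulate any $Q$-query tester while looking closely at only $O(Q/\lambda)$ of its samples.

\subsection{Ideas taken from earlier work}

The division into window masses and ratios inside windows, the use of sampled representatives, and hard instances built from sets of geometrically growing size all come from \cite{CRS}; see also \cite{Nar}. Measuring the difference of two distributions against their average is as in \cite{FJOPS}. We use the $\ell_2$ tester of \cite{CDVV}, the splitting technique of Diakonikolas and Kane \cite{DK}, and Levin's work investment strategy (see \cite{Gol}). Quicksort and knockout tournaments with noisy comparisons have been studied, for example, in \cite{AFJOS,MG,FOPS}; we prove the guarantees that we need.

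Our lower bounds embed the perturbation of Paninski \cite{Pan} and the heavy/light instances of \cite{BFRSW,Val,CDVV}, analyzed information-theoretically as in \cite{DK}. The simulation step is an average-case relative of the classical comparison lower bound for element distinctness.

\section{Preliminaries}

\subsection{Definitions}

We keep the notation $L=\ln N$ and $\lambda=\ln L$. For the upper bounds, write
\[
p=D_1,\qquad q=D_2,\qquad r=\frac{p+q}2,\qquad g=\frac{p-q}{p+q}.
\]
The \emph{ratio} of $x$ and $y$ is $\max\{p(x)/p(y),p(y)/p(x)\}$, and \emph{heavier} always refers to $p$. A query on two copies of one point is replaced by a fair coin. We often bound expected numbers of queries. Stopping at a large constant multiple of the bound makes it a worst-case bound.

A query on a pair of probability zero returns a failure in \cite{CRS} and a uniform point of the pair in \cite{CFGM}. Our results hold for both conventions. Our testers never make such a query when $p=q$, and we treat a failure as a rejection. So it suffices to analyze them under the second convention. There the oracles are the limits of those obtained by mixing a vanishing amount of the uniform distribution into $p$ and $q$. Hence, after halving $\eps$, we may assume in the upper bounds for $\EQ$ that $p$ and $q$ have full support.

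\begin{defn}
A \emph{source} $\nu$ produces independent pairs $(x,s)$, where $x\sim\nu$ and $s\in\{\pm1\}$ satisfies $\E[s\mid x]=g(x)$. The \emph{signal} of a set $S$ is $\sig_\nu(S)=\sum_{x\in S}\nu(x)|g(x)|$.
\end{defn}

One query gives a draw from the source $r$: choose $s$ uniformly, and sample from $p$ if $s=1$ and from $q$ otherwise. Filtering a source by a randomized rule that ignores $s$ gives another source.

A \emph{$B$-window} is a set $\{x:B^i\le p(x)<B^{i+1}\}$ with $i\in\mathbb Z$. Let
\[
S_0=\{x: g(x)>0,\ p(x)\ge N^{-3}\}.
\]
This set meets at most $k_B=\lceil3L/\ln B\rceil+1$ of the $B$-windows. A source has a \emph{$(k,\gamma,B)$-signal} if some subset of $S_0$ meeting at most $k$ of the $B$-windows has signal at least $\gamma$.

A test \emph{detects} a condition if it accepts with probability at least $3/4$ when $p=q$, and rejects with probability at least $3/4$ when the condition holds. A majority vote over $O(\log(1/\delta))$ runs reduces the error to $\delta$. Unless stated otherwise, tests used as subroutines have error $1/100$.

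\subsection{Useful tools}

We use Chernoff bounds, Doob's $L^2$ inequality, Pinsker's inequality, the chain rule for KL divergence, and the bound $\KL(P\|P')\le\sum_u(P(u)-P'(u))^2/P'(u)$. We also use the following results.

\begin{lem}[\cite{CDVV}]\label{lem:l2}
If $\|P\|_2^2,\|P'\|_2^2\le b$, then $O(\sqrt b/\eta^2)$ samples distinguish $P=P'$ from $\|P-P'\|_2\ge\eta$ with probability $99/100$.
\end{lem}

\begin{lem}[\textsc{Compare}, \cite{CRS}]\label{lem:compare}
For $K\ge1$, with $O(K\log(1/\delta))$ pair queries and error probability $\delta$, one can either estimate $p(x)/p(y)$ within a factor $1\pm\frac14$, or correctly declare that it is above $K$, or correctly declare that it is below $1/K$.
\end{lem}

For points $x,y$, let $a=p(x)/(p(x)+p(y))$ and $b=q(x)/(q(x)+q(y))$. Define
\[
\Delta(x,y)=|a-b|,\qquad\omega(x,y)=\min\{a,1-a\}.
\]
A direct calculation gives
\[
\Delta(x,y)=|g(x)-g(y)|\,\frac{(p(x)+q(x))(p(y)+q(y))}{2(p(x)+p(y))(q(x)+q(y))}
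\ge|g(x)-g(y)|\,\frac{a(1-b)+b(1-a)}2 .
\]
Therefore
\begin{equation}\label{eq:local}
\omega(x,y)\,|g(x)-g(y)|\le2\Delta(x,y).
\end{equation}

\section{Some basic procedures}

Later sections use only the stated guarantees of these procedures and the notation introduced with them.

\subsection{The procedure \textsc{Ratio-Test}}

\begin{lem}\label{lem:ratio}
Given $\eta\in(0,1]$ and independent copies of a random pair $(x,y)$, \textsc{Ratio-Test} detects the condition $\E[\Delta(x,y)^{3/2}]\ge\eta^{3/2}$ using $O(\eta^{-2})$ pairs and queries. In particular it detects $\E[\Delta(x,y)]\ge\eta$.
\end{lem}

\begin{proof}
For each $j\ge0$ with $\eta_j=2^{j-1}\eta\le1$, draw $T_j=\lceil20\cdot2^{3j/2}(j+1)^2\rceil$ pairs. Estimate each $\Delta$ to within $\eta_j/3$, with error probability $2^{-j}/(100T_j)$. Reject if an estimate exceeds $\eta_j/2$. The cost is $\sum_jO(T_j(j+1)\eta_j^{-2})=O(\eta^{-2})$. All estimates are accurate with probability at least $0.98$, and if they are and $p=q$, the test accepts.

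For soundness, note that $\E[\Delta^{3/2}]\le(\eta/2)^{3/2}+\sum_j(2\eta_j)^{3/2}\Pr[\Delta\ge\eta_j]$. Hence $\sum_j2^{3j/2}\Pr[\Delta\ge\eta_j]\ge1/2$, and some $j$ has $\Pr[\Delta\ge\eta_j]\ge2^{-3j/2}/(4(j+1)^2)$. Level $j$ draws such a pair with probability at least $1-e^{-5}$. The last claim follows from Jensen's inequality.
\end{proof}

\subsection{The procedure \textsc{Label-Test}}

For a source $\nu$ and a function $\Phi$ on $[N]$, whose values we call \emph{labels}, put
\[
\pi(y)=\nu(\Phi^{-1}(y)),\qquad d(y)=\sum_{x:\Phi(x)=y}\nu(x)g(x).
\]
The next lemma is a version of the tester of \cite{DK} whose cost does not depend on the total number of labels.

\begin{lem}\label{lem:label}
Let $m\ge k\ge1$. Using $O(m+k/(\sqrt m\,\gamma^2))$ draws of $(\Phi(x),s)$, \textsc{Label-Test} detects the existence of a set $Y$ of at most $k$ labels with $\pi(Y)\le k/m$ and $\sum_{y\in Y}|d(y)|\ge\gamma$.
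\end{lem}

\begin{proof}
Make $m$ draws, and let $a_y$ be one plus the number of occurrences of $y$. For a fresh draw $(y,s)$, choose $i\in[a_y]$ uniformly. Let $P$ be the law of $(y,i,s)$ and $P'$ the law of $(y,i,-s)$. If $p=q$ then $P=P'$.

Since $\E[1/a_y]\le1/(m\pi(y))$, with probability at least $0.99$ we have $\|P\|_2^2=\|P'\|_2^2\le\sum_y\pi(y)^2/a_y\le100/m$. If $Y$ exists, then $\sum_{y\in Y}a_y\le200k$ with probability at least $0.99$. In that case Cauchy--Schwarz gives $\|P-P'\|_2^2=2\sum_yd(y)^2/a_y\ge\gamma^2/(100k)$. Apply Lemma~\ref{lem:l2}.
\end{proof}

Our labels will be representative points or a symbol $\bot$. Put $\mathrm{err}(\Phi)=\sum_{x:\Phi(x)\ne\bot}\nu(x)|g(x)-g(\Phi(x))|$. Comparing both $|d(y)|$ and $\sig_\nu(\Phi^{-1}(y))$ with $\pi(y)|g(y)|$ shows that, for every $Y\subseteq[N]$,
\begin{equation}\label{eq:dich}
\sum_{y\in Y}|d(y)|\ge\sig_\nu(\Phi^{-1}(Y))-2\,\mathrm{err}(\Phi).
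\end{equation}
\textsc{Label-Test} also disposes of the very light points.

\begin{lem}\label{lem:reduce}
A test that detects $\sig_r(S_0)\ge\eps/4$ yields an equivalence tester, at the cost of a constant factor and $O(\eps^{-2})$ further queries.
\end{lem}

\begin{proof}
If $\dtv(p,q)\ge\eps$, then $\sig_r(\{g>0\})\ge\eps/2$. The set $Y=\{g>0\}\setminus S_0$ has $r(Y)\le p(Y)\le N^{-2}$, so its signal can reach $\eps/4$ only if $\eps\le4N^{-2}$. For such $\eps$, also run \textsc{Label-Test} with $\Phi(x)=x$, $k=N$, $m=N^2$ and $\gamma=\eps/4$. This costs $O(N^2+\eps^{-2})=O(\eps^{-2})$.
\end{proof}

\subsection{The procedure \textsc{Attach}}

Let $W=p^{10}$. In a \emph{duel} between $x$ and $y$, we query $p$ on $\{x,y\}$ in batches of ten until some batch is unanimous, and declare the point returned in that batch the winner. A duel takes $O(1)$ expected queries, and $x$ wins with probability $W(x)/(W(x)+W(y))$.

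\textsc{Attach} has a sufficiently large integer parameter $h$ and a nonempty list $Z$ of at most $e^h$ \emph{centers}. It first builds a search tree on $Z$, of depth at most $16h$. At each node a uniformly random center from the node's list becomes the pivot. Every other center duels the pivot; the winners go to one child and the losers to the other. A point $x$ is then processed as follows.
\begin{enumerate}
\item Send $x$ down the tree by dueling the pivots. Let $Z^-$ be the pivots that $x$ beat, and $Z^+$ those that beat $x$.
\item Run a balanced knockout tournament on $Z^-$ in which winners advance, and one on $Z^+$ in which losers advance. The survivors $z^-,z^+$ are the \emph{candidates}. If one set is empty, use the other candidate twice.
\item For each candidate $z$, query $p$ on $\{x,z\}$ a total of $h$ times. The candidate \emph{passes} if both points are returned at least twice. Attach $x$ to the first candidate that passes, if any.
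\end{enumerate}

\begin{lem}\label{lem:attach}
In expectation, the tree costs $O(h|Z|)$ queries and each point costs $O(h)$ queries. Moreover:
\begin{enumerate}
\item[(a)] Fix $Z$ and $x$, and suppose that some center has ratio at most $h^{1/10}$ to $x$. With probability $1-O(1/h)$ over the tree and the three steps, $x$ is attached to a center whose ratio to $x$ is at most $h^2$.
\item[(b)] Given the candidates, a candidate $z$ passes with probability at most $(h\,\omega(x,z))^2$, and hence with probability at most $h\,\omega(x,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
The costs are immediate. Part (b) holds because the lighter point must be returned twice.

For (a), suppose that $x$ is at a node with $n$ centers whose pivot has rank $i$ by weight. Each other center goes to the side of its rank with probability at least $1/2$, independently of the duel of $x$. So the child that $x$ enters has expected size at most $n-1-\frac12\min\{i-1,n-i\}$. Averaging over $i$ gives at most $7n/8$. Thus $x$ reaches an empty list, except with probability $e^h(7/8)^{16h}\le e^{-h}$.

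Call a pivot $y$ \emph{near} if $W(y)/W(x)\in[h^{-3},h^3]$, and let $z_0$ be the center in the hypothesis. A duel of $x$ or $z_0$ against a pivot that is not near is won by the lighter point with probability at most $h^{-2}$. So with probability $1-O(1/h)$ this never happens on the path of $x$. Then the path contains a near pivot $y$, since otherwise $z_0$ would follow $x$ and the list would never become empty. Also, $W\le h^3W(x)$ on $Z^-$ and $W\ge h^{-3}W(x)$ on $Z^+$.

Suppose that $y\in Z^-$. The winner of a duel between $u$ and $v$ satisfies
\[
\E[1/W(\text{winner})]=\frac{2}{W(u)+W(v)}\le\frac2{W(u)}.
\]
Following the bracket from $y$ through at most $\lceil\log_2(16h)\rceil$ rounds gives $\E[W(y)/W(z^-)]\le32h$. By Markov's inequality, $W(z^-)/W(x)\in[h^{-5},h^3]$ with probability $1-O(1/h)$. The case $y\in Z^+$ is symmetric, with $W$ and $1/W$ exchanged.

So some candidate has ratio at most $\sqrt h$ to $x$, and by a Chernoff bound it passes with probability $1-O(1/h)$. By (b), a candidate with ratio above $h^2$ passes with probability at most $h^{-2}$.
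\end{proof}

\subsection{The procedure \textsc{Build-Net}}

\begin{lem}\label{lem:net}
Given $R\ge2$ and a list of at most $n$ points, $n\ge2$, \textsc{Build-Net} makes $O(Rn\log^2n)$ queries. With probability at least $0.99$ it returns a sublist, sorted by weight, whose pairwise ratios exceed $R$, and it assigns every input point to a member of the sublist within ratio $2R$.
\end{lem}

\begin{proof}
Insert the points one at a time by binary search, using Lemma~\ref{lem:compare} with $K=2R$ and $\delta=1/(100n^2)$. If a comparison gives an estimate in $[1/(1.4R),1.4R]$, the true ratio is at most $2R$; assign the new point to that member and stop. Any other outcome shows that the ratio exceeds $R$ and tells which point is heavier. If the search ends without stopping, the new point has been compared with its neighbors, and we insert it.
\end{proof}

\section{Algorithms for testing equality between two unknown distributions}

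\subsection{A test based on matching nearby samples}

\noindent\textbf{Intuition.} The product of the signs of two draws has mean $g(x)g(y)$. If the points have comparable weights, then either this is close to $g(x)^2$, or \textsc{Ratio-Test} can see the difference between them.

\medskip\noindent
\textsc{Match-Test} has parameters $n$ and $h\ge\ln n$, with $h$ sufficiently large.
\begin{enumerate}
\item Draw $n$ centers and $n$ further points $x_1,\dots,x_n$ from the source. Run \textsc{Attach} on each $x_j$, using one tree.
\item Run \textsc{Ratio-Test} with $\eta^{3/2}=1/(h^2\sqrt n)$ on the uniform distribution over the $2n$ point--candidate pairs. Reject if it rejects.
\item For each center, pair up the points attached to it, including the center itself if their number is odd. Do this without looking at the signs. Let $X$ be the sum, over the pairs, of the product of the two signs. Reject if $X>10\sqrt n$, and accept otherwise.
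\end{enumerate}

\begin{lem}\label{lem:match}
\textsc{Match-Test} uses $2n$ draws and $O(hn+h^3n^{2/3})$ expected pair queries. For a large absolute constant $C$, it detects the existence of disjoint sets $S_1,\dots,S_k$ that have total signal at least $\gamma$, have all internal ratios at most $h^{1/10}$, and satisfy one of the following:
\begin{enumerate}
\item[(a)] $\nu(S_i)\le10/n$ for all $i$, and $n\ge Ck^{2/3}\gamma^{-4/3}$;
\item[(b)] $\nu(S_i)\ge10/n$ for all $i$, and $n\ge C\gamma^{-4}$.
\end{enumerate}
\end{lem}

\begin{proof}
The cost follows from Lemmas~\ref{lem:ratio} and~\ref{lem:attach}. Given all the points and all pair-query answers, the signs are independent with means given by $g$. Under this conditioning, $X$ has variance at most $n$.

\smallskip\noindent\textbf{Completeness:} If $p=q$, then $X$ has conditional mean zero, and Chebyshev's inequality applies.

\smallskip\noindent\textbf{Soundness:} Let $Y_i=\sum_{x\in S_i}\nu(x)g(x)^2$, so that $\sig_\nu(S_i)^2/\nu(S_i)\le Y_i\le\nu(S_i)$. Call $S_i$ \emph{hit} if it contains a center, and let $Y$ be the sum of $Y_i$ over the hit sets. We claim that $Y\ge10^4/\sqrt n$ with probability at least $0.99$.

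In case (a), $S_i$ is hit with probability at least $1-e^{-n\nu(S_i)}\ge n\nu(S_i)/11$. Hence $\E Y\ge n\gamma^2/(11k)\ge C^{3/2}/(11\sqrt n)$. The hit indicators are pairwise negatively correlated, so $\mathrm{Var}\,Y\le(10/n)\E Y$. The claim follows from Chebyshev's inequality.

In case (b), $\sum_iY_i\ge\gamma^2\ge\sqrt{C/n}$, and each set is missed with probability at most $e^{-10}$. The claim follows from Markov's inequality applied to the missed part.

Given the centers, the sum of $g(x_j)^2$ over the $x_j$ in hit sets has mean $nY$ and variance at most $nY$. So it is at least $5000\sqrt n$ with probability at least $0.99$. By Lemma~\ref{lem:attach}(a) and Markov's inequality, attached points contribute at least half of it, with probability $1-O(1/h)$.

Let $V$ be the sum of $(g(x_j)-g(z))^2$ over the attached points $x_j$, where $z$ is the center of $x_j$. Condition on all the candidates. If the average of $\Delta^{3/2}$ over the $2n$ pairs is at least $\eta^{3/2}$, then Step 2 rejects with probability at least $0.99$. Otherwise, Lemma~\ref{lem:attach}(b) and \eqref{eq:local} give
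\[
\E V\le4h^2\sum_{\text{pairs}}\Delta^2\le8h^2n\,\eta^{3/2}=8\sqrt n,
\]
so $V\le800\sqrt n$ with probability at least $0.99$.

Finally, a pair $\{u,v\}$ formed at center $z$ satisfies
\[
g(u)g(v)\ge\tfrac12\big(g(u)^2+g(v)^2\big)-(g(u)-g(z))^2-(g(v)-g(z))^2 .
\]
Every attached point is in a pair, so $X$ has conditional mean at least $1250\sqrt n-V\ge450\sqrt n$. By Chebyshev's inequality, Step 3 rejects with probability at least $0.99$. The failure probabilities add up to less than $1/4$.
\end{proof}

\subsection{A test based on an explicit net}

\noindent\textbf{Intuition.} For small $\gamma$, \textsc{Match-Test} cheaply handles the signal in windows of small mass. We can sample the other windows and choose representatives for them. \textsc{Attach} then computes a label for each point.

\medskip\noindent
\textsc{Net-Test} has parameters $k\le L$, $\gamma\le1$ and $B\ge h^2$, where $h=\lceil2\lambda\rceil$. Let $n_1=\lceil C'L^{2/3}\gamma^{-4/3}\rceil$ for a large constant $C'$. The test rejects if any of its subtests does.
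\begin{enumerate}
\item Run \textsc{Match-Test} with parameters $n_1$ and $\lceil\ln n_1\rceil$.
\item Draw $n_1$ points and run \textsc{Build-Net} with $R=2$. Let $Z$ consist of the $\lceil5L\rceil$ heaviest points returned, or all of them if there are fewer.
\item Run \textsc{Build-Net} on $Z$ with $R=B$. This assigns a \emph{leader} to each point of $Z$.
\item Set up \textsc{Attach} with centers $Z$ and parameter $h$. Let $\Phi(x)$ be the leader of the center to which $x$ is attached, or $\bot$ if there is none. Process each $x\in[N]$ only the first time it is needed, and store its candidates and $\Phi(x)$.
\item Run \textsc{Label-Test} on $\Phi$, with both size parameters equal to $8k$ and with threshold $\gamma/16$.
\item Run \textsc{Ratio-Test} with $\eta=\gamma/(10^5hB)$ on pairs $(x,y)$, where $x\sim\nu$ and $y$ is the leader of a uniformly chosen candidate of $x$.
\end{enumerate}

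\begin{lem}\label{lem:nettest}
Let $H=n_1\ln^3n_1+\lambda^3B^2(L+\gamma^{-2})$. \textsc{Net-Test} detects a $(k,\gamma,B)$-signal using $O(\sqrt k/\gamma^2+H)$ draws and $O(\lambda\min\{N,\sqrt k/\gamma^2\}+H)$ expected pair queries.
\end{lem}

\begin{proof}
Step 5 uses $O(k+\sqrt k/\gamma^2)$ draws, and $O(\lambda)$ queries for each distinct point among them. Everything else costs $O(H)$. For the analysis, imagine that Step 4 processes all of $[N]$ in advance, so that $\Phi$ and the candidates are fixed before Step 5.

\smallskip\noindent\textbf{Completeness:} Each of the three subtests accepts with probability at least $0.99$.

\smallskip\noindent\textbf{Soundness:} Let $S\subseteq S_0$ witness the signal, and cut it along the $2$-windows into at most $5L$ pieces. If the pieces of mass at most $10/n_1$ have total signal at least $\gamma/2$, then Step 1 rejects by Lemma~\ref{lem:match}(a). Suppose not. Each of the other pieces is missed in Step 2 with probability at most $e^{-10}$. So with probability at least $0.99$, the pieces that are hit have signal at least $\gamma/4$.

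Assume that both calls to \textsc{Build-Net} succeed. At most $5L$ points of the first net have weight at least $N^{-3}/4$, so all of these are in $Z$. Hence every point of a hit piece is within ratio $8\le h^{1/10}$ of a center.

Let $Y$ be the set of leaders within ratio $B^3$ of a point of $S$. Leaders have pairwise ratios above $B$, so $|Y|\le8k$. Since $2Bh^2\le B^3$, Lemma~\ref{lem:attach}(a) and Markov's inequality give $\sig_\nu(\Phi^{-1}(Y))\ge\gamma/8$ with probability $1-O(1/h)$.

Now condition on all the candidates. If the pairs of Step 6 have $\E\Delta\ge\eta$, that step rejects with probability at least $0.99$. Otherwise, note that a candidate $z$ with leader $y$ satisfies $\omega(x,z)\le2B\,\omega(x,y)$. By Lemma~\ref{lem:attach}(b) and \eqref{eq:local}, summed over the two candidates, $\E[\mathrm{err}(\Phi)]\le8hB\eta$. Thus $\mathrm{err}(\Phi)\le\gamma/32$ with probability at least $0.99$. Then \eqref{eq:dich} gives $\sum_{y\in Y}|d(y)|\ge\gamma/16$, and Step 5 rejects with probability at least $0.99$.
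\end{proof}

\subsection{Sorting only a fraction of the samples}

\begin{lem}\label{lem:focus}
Let $\lambda^{1/10}\le B\le L$, let $k=k_B$, and let $(a,b)$ be $(\frac23,\frac43)$ or $(\frac12,2)$. Suppose that for all integers $k'\in[k/\lambda,k]$ and all $\gamma\in[\eps/16,\min\{1,\lambda^3\eps\}]$, some test detects a $(k',\gamma,B)$-signal in any source, using $O(k'^a\gamma^{-b})$ draws and $O(\lambda k'^a\gamma^{-b})$ expected pair queries. Then $\sig_r(S_0)\ge\eps/4$ can be detected with $O(\lambda(k/\lambda)^a\eps^{-b})$ queries.
\end{lem}

\noindent\textbf{Intuition.} We cut the weight order into ranges of mass about $1/\lambda$. If the signal is spread evenly, one random range suffices. If it is concentrated, we must try more ranges, but the right ones are easier to test. Making the ranges shorter as we try more of them causes the costs to decrease geometrically.

\begin{proof}
Let $J=\lceil\log_{3/2}(41\lambda)\rceil$. For $0\le j\le J$, put
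\[
\ell_j=\frac{2^{-j}}\lambda,\quad\gamma_j=\frac{3^j\eps}{16},\quad\theta_j=\frac{3^{-j}}{6(j+1)^2},\quad
T_j=\Big\lceil\frac{400}{\theta_j}\Big\rceil,\quad k_j=\min\Big\{k,\Big\lceil\frac{5k\ell_j}{\theta_j}\Big\rceil\Big\}.
\]
Then $k_j\ge k/\lambda\ge L/\lambda^2$ and $\gamma_j\le\lambda^3\eps$.

\smallskip\noindent\textbf{The filter.} We build a binary tree with a fixed pivot at each inner node. A draw from $r$ descends it by fresh duels. Let $r(v)$ be the probability of reaching $v$. The draws that reach $v$ form a source $\nu_v$.

With probability at least $1/2$, a point drawn from $\nu_v$ lies between the lower and upper weight quartiles of $\nu_v$. As a pivot, such a point sends at least $1/8$ of $\nu_v$ to each child. By trying pivots and estimating their splits, we find one that sends at least $1/10$ each way. We also estimate each $r(v)$ within a factor of $2$, and make $v$ a leaf if the estimate is at most $\ell_J$. Every node has mass at least $\ell_J/20=1/\poly(\lambda)$. So there are $\poly(\lambda)$ nodes, the depth is $O(\log\lambda)$, and the construction succeeds with probability at least $0.99$ within $\poly(\lambda)$ queries. Assume that it does.

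\emph{Level $j$} consists of the first node on each root-to-leaf path whose estimate is at most $\ell_j$. Each level refines the previous one, and the nodes of level $j$ satisfy $\ell_j/20\le r(v)\le2\ell_j$.

\smallskip\noindent\textbf{The test.} For each $j<J$ with $\gamma_j\le1$, choose $T_j$ nodes of level $j$ uniformly and independently. Run the given test on each of their sources, with parameters $(k_j,\gamma_j)$ and error $2^{-j}/(200T_j)$. Reject if any run rejects.

Each run needs $n_j=\Theta((j+1)k_j^a\gamma_j^{-b})$ draws. To supply them, send $\lceil40n_j/\ell_j\rceil$ draws from $r$ down the tree, dropping each one as soon as it can no longer reach a chosen node. By a Chernoff bound, all chosen nodes receive enough draws with probability $1-o(1)$. The expected number of duels per draw is at most $\sum_i\min\{1,T_j\,0.9^i\}=O(j+1)$. So level $j$ costs
\[
O\big((j+1)n_j/\ell_j+T_j\lambda n_j\big)
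=O\Big((j+1)^{O(1)}\big(3^{1-b}(3/2)^a\big)^j\cdot\lambda(k/\lambda)^a\eps^{-b}\Big).
\]
The base $3^{1-b}(3/2)^a$ equals $(3/4)^{1/3}$ or $6^{-1/2}$, so the total is as claimed.

\smallskip\noindent\textbf{Completeness:} The error probabilities of all the runs add up to at most $1/100$.

\smallskip\noindent\textbf{Soundness:} Call a $B$-window \emph{critical} if it or an adjacent window contains a pivot. There are $\poly(\lambda)$ critical windows. Every other window has a \emph{home leaf}, which its points reach if the heavier point wins every duel. They reach it with probability $1-O(\log\lambda)/B^{10}\ge1/2$.

Let $\delta(v)$ be the expectation of $|g(x)|$ times the indicator of the following event: $x\in S_0$, the draw passes through $v$, and either its window is critical or it ends at its home leaf. Then $\delta$ is a measure on the leaves, of total mass at least $\eps/8$. Scale it down so that its total is exactly $\eps/8$. Let $\kappa(v)$ count the noncritical windows that meet $S_0$ and have their home leaf in the subtree of $v$. Then $\nu_v$ has signal at least $\delta(v)/r(v)$ on a subset of $S_0$ that meets at most $\kappa(v)+\poly(\lambda)$ windows.

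Call a node of level $j$ \emph{rich} if $\delta(v)\ge\gamma_jr(v)$, and let $R_j$ be the set of leaves in the subtrees of these nodes. We have $\delta(R_0)\ge\eps/8-\gamma_0=\eps/16$. Also $R_J=\emptyset$, because $\gamma_J\ell_J/20>\eps/8$. The set $R_j\setminus R_{j+1}$ is a union of subtrees of nodes of level $j+1$ that are not rich. Therefore
\[
\frac\eps{16}\le\sum_{j<J}\delta(R_j\setminus R_{j+1})\le\sum_{j<J}\gamma_{j+1}\,r(R_j),
\]
and some $j<J$ has $r(R_j)\ge\theta_j$. For this $j$ we have $\gamma_j\le1$, since $\delta\le r$.

Level $j$ has at most $20/\ell_j$ nodes, and at least $\theta_j/(2\ell_j)$ of them are rich. The values $\kappa(v)$ on a level add up to at most $k$, so at least half of the rich nodes have $\kappa(v)\le4k\ell_j/\theta_j$. Each of those has a $(k_j,\gamma_j,B)$-signal. They form at least a $\theta_j/80$ fraction of the level, so we choose one with probability at least $1-e^{-5}$.
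\end{proof}

\subsection{Proof of the upper bounds in Theorems~\ref{thm:all} and~\ref{thm:exact}}

By Lemma~\ref{lem:reduce}, it suffices to detect $\sig_r(S_0)\ge\eps/4$.

For (i), apply Lemma~\ref{lem:focus} with $B=\lambda^{1/10}$, so that $k=\Theta(L/\ln\lambda)$, and with $(a,b)=(\frac23,\frac43)$. Use \textsc{Match-Test} with $n=\Theta(k'^{2/3}\gamma^{-4/3})$ and $h=\lceil2\lambda\rceil$. In this range $\gamma^{-4}=O(L/\lambda^4)\le k'$, so $n$ meets both requirements of Lemma~\ref{lem:match} for signal $\gamma/2$. Cut the set carrying the signal along the windows. Either the pieces of mass at most $10/n$ or the remaining pieces carry half of the signal, so the test detects it. Moreover $\sqrt L\le n=O(L)$, so $h\ge\ln n$ and the test makes $O(\lambda n)$ queries. The resulting bound $O(\lambda(k/\lambda)^{2/3}\eps^{-4/3})$ is the one claimed.

For the other cases, note that the overhead in Lemma~\ref{lem:nettest} satisfies
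\begin{equation}\label{eq:H}
\frac{H}{\sqrt L/\gamma^2}=O\Big((L\gamma^4)^{1/6}\ln^3(L/\gamma)+\lambda^3B^2\big((L\gamma^4)^{1/2}+L^{-1/2}\big)\Big).
\end{equation}
Take $B=L^{c/10}$, so that $k=k_B=\Theta_c(L/\lambda)$. For $\gamma\le L^{-1/4-c/2}$, the right side of \eqref{eq:H} is $O(L^{-c/4})$. Hence $H=O(\sqrt{k'}/\gamma^2)$ for every $k'\ge k/\lambda$. Lemma~\ref{lem:focus}, applied to \textsc{Net-Test}, gives $O(\sqrt{\lambda k}/\eps^2)=O_c(\sqrt L/\eps^2)$. This is (ii).

For (iii), take $c=1/4$ and run \textsc{Net-Test} directly on $r$ with $\gamma=\eps/4$. The cost is $O(\sqrt k/\eps^2+\lambda N)$, and $N\le\eps^{-2}$.

Theorem~\ref{thm:all} follows from (i) when $\eps\ge\lambda L^{-1/4}$. For smaller $\eps$, run \textsc{Net-Test} on $r$ with $B=\lceil2\lambda\rceil^2$, $k=k_B$ and $\gamma=\eps/4$. By \eqref{eq:H}, it costs $\poly(\lambda)\sqrt L/\eps^2$. \qed

\section{Lower bounds for testing equality}

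\subsection{The hard instances and a simulation lemma}

Fix $c\in(0,1/4]$ and an integer $1\le t\le\lambda/\ln\lambda$. Let $R=\lfloor N^c\rfloor$ and $M=\lfloor N/R\rfloor$. It suffices to work with a domain of $MR$ \emph{positions}, arranged in $M$ \emph{columns} of $R$ slots. The tester refers to positions by \emph{names}, which are assigned by a uniformly random permutation.

We divide the positions into an ordered list of $2kt$ \emph{atoms} and a remainder called \emph{junk}. Each atom occupies the same slots in every column. Consecutive runs of $t$ atoms form \emph{islands}, and consecutive pairs of islands form the $k$ \emph{cells}. The first atom has one slot per column. From one atom to the next, the size grows by a factor $\Gamma=\lceil\lambda^3\rceil$ within an island, and by a factor $K=\lceil L^4\rceil$ between islands.

Since $\ln(\Gamma^tK)=O(\lambda)$, we can take $k=\Theta_c(L/\lambda)$ to be a power of two such that the atoms fill at most $\sqrt R$ slots per column. We group the cells into $2^d$ equal runs called \emph{blocks}, where $d=\lfloor\lambda/2\rfloor$.

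Our distributions vanish on junk and are uniform on each atom. A \emph{token} is the atom of a future sample, so samples are generated from two pools of independent tokens. \emph{Exposing} a token means learning its atom.

Call a rule for answering pair queries \emph{admissible} if it is fixed in advance, depends only on the atoms of the two points, never prefers junk to a non-junk point, and returns the later of two points in different blocks with probability at most $1/L$. Pairs of junk points follow the convention for probability zero.

\begin{lem}\label{lem:expose}
Suppose that a tester makes $Q\le M/L$ queries, and that pair queries follow an admissible rule. Then its view can be simulated exactly from the blocks of the tokens and the atoms of adaptively exposed tokens. Every token that is queried against another point of its own block gets exposed. If under each distribution all block masses are within a factor of $2$ of each other, then the expected number of exposed tokens is $O(Q/\lambda)$.
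\end{lem}

\begin{proof}
We assign names lazily, and call a position \emph{used} once it has a name. The slot of a token is chosen uniformly within its atom when the token is exposed.

To produce a sample, take the next token and choose a uniform column. If the column contains no used position, return a uniform unused name. Otherwise, expose the new token and all tokens in that column. This determines whether the position is new, and we return a fresh name or the old name accordingly.

When the tester mentions an unused name, choose a uniform position and expose all tokens in its column. Repeat until the position is unused, and give it that name. The simulator knows the atom of this position, if it has one.

At most $2Q$ positions are used, so each choice of a column finds it occupied with probability at most $2/L$. A column never holds more than one unexposed token. So these steps cause $O(Q/L)$ exposures in expectation.

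A pair query involving junk has a known answer. For any other pair, compare the blocks of the two points. If the blocks are equal, expose both points and apply the rule. If they differ, toss a coin with heads probability $1/L$. On tails, return the earlier point. On heads, expose both points, and return the later one with $L$ times the probability that the rule prescribes. The simulation is exact, and the coins cause $O(Q/L)$ exposures in expectation.

It remains to count the exposures caused by equal blocks. Reveal the $d$-bit block index of each token only as needed, starting from the most significant bit. To compare two points, repeatedly extend the shorter known prefix by one bit, breaking ties arbitrarily, until the prefixes disagree or both are complete. Given the instance and the history, each new bit takes either value with probability at least $1/3$. So a bit that extends a strictly shorter prefix ends the comparison with probability at least $1/3$. At least one of any two consecutive bits is of this kind. Hence a query reveals at most six bits in expectation. A token first exposed because of equal blocks has had all $d$ bits revealed in this way, so the expected number of such tokens is at most $6Q/d$.
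\end{proof}

In both lower bounds below, we make the total variation distance between the tester's views on ``yes'' and ``no'' instances an arbitrarily small constant. This rules out success probability $2/3$.

\subsection{Lower bounds for small $\eps$}

\begin{thm}\label{thm:small}
(a) For every $\eps$, testing equivalence requires $\Omega(\sqrt{L/\lambda}/\eps^2)$ queries, even if $D_1$ is known.
(b) If $N^{-1/2+c}\le\eps\le L^{-1/4}$, then $\EQ(N,\eps)=\Omega_c(\sqrt L/\eps^2)$.
\end{thm}

\begin{proof}
Take $t=1$, and take $c=1/4$ for part (a). Let $D_1$ give mass $1/(2k)$ to every atom. In the ``yes'' case, $D_2=D_1$. In the ``no'' case, each cell has an independent uniform sign $\sigma$, and $D_2$ gives its two atoms the masses $(1\pm2\eps\sigma)/(2k)$. The distance is then $\eps$.

Suppose that the tester makes $Q\le\sqrt L/\eps^2$ queries. We first answer all its pair queries according to $D_1$, which is an admissible rule. This changes only queries on two different atoms. For those, the later point is returned with some probability $\alpha\le1/K$, and the change is $O(\eps\alpha)$. The total KL divergence introduced is $O(Q\eps^2/K)=o(1)$.

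Give the simulator the cells of $Q$ tokens from each pool. These have the same law in both cases. Let $n_i$ be the number of $D_2$-tokens in cell $i$. Exposing a token reveals a sign, namely which of the two atoms it is. For a $D_1$-token this sign is fair in both cases.

For a $D_2$-token in cell $i$, let $F_i$ be the sum of the signs of the $D_2$-tokens already exposed in that cell. The new sign is fair in the ``yes'' case. In the ``no'' case, Bayes' rule shows that its mean is
\[
u=2\eps\tanh\big(F_i\operatorname{artanh}(2\eps)\big),\qquad |u|\le\min\{2\eps,\,5\eps^2|F_i|\}.
\]
So the exposure contributes $-\frac12\ln(1-u^2)\le25\eps^4F_i^2$ to $\KL(\text{yes}\,\|\,\text{no})$. All expectations below refer to the ``yes'' case.

For (a), fix the names publicly, so that pair queries can be answered without looking at any token, and expose all tokens. The divergence is at most $25\eps^4\sum_i\E\binom{n_i}2\le13\eps^4Q^2/k$. It is small unless $Q=\Omega(\sqrt k/\eps^2)$.

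For (b) we have $Q\le M/L$, so we can use Lemma~\ref{lem:expose}. Let $\tau_i\le n_i$ be the number of $D_2$-tokens exposed in cell $i$. Given the cells of all tokens, $F_i$ is a martingale whose final value has second moment $\E\tau_i$. Doob's inequality gives $\E\max F_i^2\le4\E\tau_i$ under this conditioning. The divergence is therefore at most $100\eps^4\,\E\sum_in_i\tau_i$.

By a Chernoff bound, $\max_in_i\le6(Q/k+\lambda)$ except with probability $L^{-3}$. Since $\E\sum_i\tau_i=O(Q/\lambda)$, the divergence is
\[
O\Big(\eps^4\Big(\frac Qk+\lambda\Big)\frac Q\lambda+\eps^4Q^2L^{-3}\Big)=O_c\Big(\frac{\eps^4Q^2}L+\eps^4Q\Big).
\]
If $Q\le c_0\sqrt L/\eps^2$ and $\eps\le L^{-1/4}$, this is $O_c(c_0)$. Choose $c_0$ small and apply Pinsker's inequality.
\end{proof}

\subsection{A lower bound for large $\eps$}

\begin{thm}\label{thm:large}
If $\eps\ge\lambda L^{-1/4}$, then $\EQ(N,\eps)=\Omega\big((L/\ln\lambda)^{2/3}\lambda^{1/3}\eps^{-4/3}\big)$.
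\end{thm}

\noindent\textbf{Intuition.} The distributions differ only in light cells, whose collisions are hidden among those of heavy cells. Two samples in one cell are informative if the tester learns whether they share an island. That is cheap only when they share an atom, which in a light cell happens with probability $\Theta(1/t)$.

\begin{proof}
Take $c=1/4$ and $t=\lfloor\lambda/\ln\lambda\rfloor$, so that $kt=\Theta(L/\ln\lambda)$. For a small constant $c_0$, let
\[
m=\big\lfloor c_0(kt)^{2/3}\lambda^{1/3}\eps^{-4/3}\big\rfloor,
\]
and consider a tester with $Q\le m/2$ queries. The range of $\eps$ gives
\begin{equation}\label{eq:m}
\sqrt L\le m=o(k),\qquad m\eps/k=O(\lambda L^{-1/4}),\qquad m^3\eps^4/k^2\le c_0^3\,t^2\lambda .
\end{equation}

\noindent\textbf{The distributions.} Each cell independently receives one of three types.
\begin{itemize}
\item With probability $m/(2k)$, it has mass $1/m$, all on its first atom.
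\item With probability $m/(2k)$, it has mass $1/m$, spread equally over its atoms.
\item Otherwise it is \emph{light}: it has mass $3\eps/k$, spread equally over its atoms.
\end{itemize}
Call the first two types \emph{heavy}. In the ``yes'' case, both distributions are the normalization of this measure. In the ``no'' case, each light cell also has an independent uniform sign $\sigma$. The masses of its two islands are multiplied by $1+\sigma/2$ and $1-\sigma/2$ in $D_1$, and the other way around in $D_2$. This does not change the mass of any cell.

A block contains $m/2^d\ge L^{0.15}$ heavy cells in expectation. By Chernoff bounds, except with probability $1/L$, all blocks have mass $(1\pm o(1))(1+3\eps)/2^d$ and the light cells have total mass $(1\pm o(1))3\eps$. In that event, the ``no'' distributions are at distance $(1\pm o(1))\,3\eps/(2+6\eps)\ge\eps$.

\smallskip\noindent\textbf{The simulation.} Use the following admissible rule. For points in different islands, return the earlier one. For points in one island, return each with probability inversely proportional to the size of its atom.

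On two sampled points in one island, this rule is exact. On sampled points in different islands, it errs with probability at most $L^{-3}$, since positive atom masses differ by a factor of at most $L$. The tester mentions a non-junk point that it has not sampled with probability $O(Q/\sqrt R)$. So using the rule changes its view by $o(1)$.

We let the pools have independent Poisson sizes, with mean $m$ times the total unnormalized mass. Then a cell of mass $\mu$ contributes an independent $\mathrm{Poisson}(m\mu)$ number of tokens to each pool. Give the simulator the cell of every token, which has the same law in both cases. Given this information, the atoms of the tokens are independent across cells. Also reveal the atoms in all cells that contain three or more tokens in total.

The simulator assigns names as in Lemma~\ref{lem:expose}. It halts if a pool runs out, if a column is chosen twice, or if an unsampled name turns out not to be junk. These events have probability $o(1)$. The only queries that it cannot yet answer are those on the two tokens of a cell containing exactly two. For these it has two kinds of requests.
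\begin{itemize}
\item A \emph{coarse} request reveals whether the first token's atom is earlier than, equal to, or later than the second's. It is made at the first query on the pair.
\item A \emph{fine} request reveals both atoms.
\end{itemize}
If the atoms are equal, the simulator answers with a fair coin. Otherwise, the rule returns the later point with probability at most $1/\Gamma$. So with probability $1-1/\Gamma$ the simulator returns the earlier point. With probability $1/\Gamma$ it makes a fine request, and returns the later point with $\Gamma$ times the prescribed probability.

In expectation there are at most $Q/\Gamma$ fine requests. Each coarse request concerns new tokens that the simulator of Lemma~\ref{lem:expose} would expose. So there are $O(Q/\lambda)$ coarse requests in expectation; unbalanced instances add at most $Q/L$ to this count.

\smallskip\noindent\textbf{The information in one cell.} Consider a cell with $n\ge2$ tokens. Its posterior probability of being light satisfies
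\[
\rho_n\le\frac{(6m\eps/k)^n/n!}{(m/k)\,e^{-2}2^n/n!}=e^2\,\frac km\Big(\frac{3m\eps}k\Big)^n\le\frac12 .
\]
Let $U$ be the uniform law on $n$-tuples of atoms of the cell, and let $E$ put all tokens in the first atom. Let $A$ be the law of the tuple in a light cell of a ``no'' instance. Its density with respect to $U$ is $\E_\sigma\prod_{i\le n}(1+\sigma\xi_i/2)$, where $\xi_i\in\{\pm1\}$ is the product of a sign for the pool of token $i$ and a sign for its island. The laws of the tuple in the two cases are
\[
P_{\rm yes}=\rho_nU+\tfrac{1-\rho_n}2(U+E),\qquad P_{\rm no}=P_{\rm yes}+\rho_n(A-U).
\]
Both are at least $(U+E)/4$, so
\begin{equation}\label{eq:cell}
\KL(P_{\rm yes}\|P_{\rm no})\le4\rho_n^2\,(3/2)^{2n}.
\end{equation}

For $n=2$, each of the three coarse outcomes has probability at least $1/16$ under both laws. The density of $A$ is $1+\xi_1\xi_2/4$, so $A$ and $U$ differ by $1/(8t)$ on the event that the atoms are equal. By symmetry, they differ by $1/(16t)$ on each of the other two outcomes. Thus a coarse request contributes $O(\rho_2^2/t^2)$ to the divergence. By \eqref{eq:cell} and the chain rule, a fine request contributes $O(\rho_2^2)$ after any coarse outcome.

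\smallskip\noindent\textbf{The total.} Since $\rho_n\le1/2$, the expected number of cells with $n$ tokens is at most $2m$ for each $n\ge2$. By \eqref{eq:cell} and \eqref{eq:m}, the cells with at least three tokens contribute
\[
\sum_{n\ge3}8m\,\rho_n^2(3/2)^{2n}=O\Big(\frac{m^3\eps^4}{k^2}\Big(\frac{m\eps}k\Big)^2\Big)=o(1).
\]
We have $\rho_2=O(m\eps^2/k)$ and $\Gamma\ge t^2\lambda$. By the chain rule, the requests contribute
\[
O\Big(\frac Q\lambda\cdot\frac{\rho_2^2}{t^2}+\frac Q\Gamma\,\rho_2^2\Big)=O\Big(\frac{m^3\eps^4}{k^2t^2\lambda}\Big)=O(c_0^3).
\]
Choose $c_0$ small and apply Pinsker's inequality.
\end{proof}

Theorems~\ref{thm:large}, \ref{thm:small}(b) and~\ref{thm:small}(a) are the lower bounds in parts (i), (ii) and (iii) of Theorem~\ref{thm:exact}, respectively. For Theorem~\ref{thm:all}, use Theorem~\ref{thm:large} when $\eps\ge\lambda L^{-1/4}$, where the first term dominates. For smaller $\eps$ we have $L^{2/3}\eps^{-4/3}\le\lambda^{2/3}\sqrt L/\eps^2$, and Theorem~\ref{thm:small}(a) suffices. This completes the proofs of both theorems.

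\section{Testing equivalence to a known distribution}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
The lower bound is Theorem~\ref{thm:small}(a). For the upper bound, let $p=D^*$, whose oracle we can simulate, and let $B=L^{1/10}$. Fix a point in each nonempty $B$-window. Let $\Phi(x)$ be the chosen point of the window of $x$ if $p(x)\ge N^{-3}$, and $\bot$ otherwise. We do not need full support here, since \eqref{eq:local} is trivial when $q$ vanishes on both points.

By Lemma~\ref{lem:reduce}, it suffices to detect $\sig_r(S_0)\ge\eps/4$. We run two tests, one for each of the following cases.

If $\mathrm{err}(\Phi)\ge\eps/16$, then \eqref{eq:local} gives $\E_{x\sim r}\Delta(x,\Phi(x))\ge\eps/(32(1+B))$, where we use the pair $(x,x)$ when $\Phi(x)=\bot$. \textsc{Ratio-Test} detects this with $O(L^{1/5}/\eps^2)$ queries.

Otherwise, \eqref{eq:dich} shows that the images of $p$ and $q$ under $\Phi$ are at distance at least $\eps/8$. These are distributions on $n=O(L/\lambda)$ labels, and the first is known. Equality to a known distribution on $n$ points can be tested with $O(\sqrt n/\eps^2)$ ordinary samples \cite{VV}, which gives the claimed bound.
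\end{proof}

\section{Conclusion}

We have determined the $\PCOND$ complexity of equivalence testing up to a $\poly(\log\log N)$ factor for all $\eps\le1/10$, and up to a constant factor away from $\eps=(\log N)^{-1/4}$ and $\eps=N^{-1/2}$. The exact shape of these two transitions remains open. It would also be interesting to know how many rounds of adaptivity our bounds require, and how many pair queries are needed to estimate the distance between two unknown distributions.

\end{document}
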